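\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\polylog}{polylog}

\title{Entropy Bounds for Prefix DAGs:\\ A Shorter Proof and a Smaller Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An IP forwarding table can be compressed, at no cost in lookup time, by
merging the identical sub-tries of its prefix tree. R\'etv\'ari, Tapolcai,
K\H{o}r\"osi, Majd\'an and Heszberger proved that this method stores a random
string of length $n$, with entropy $H_0$ and alphabet size $\delta$, in
$(6+2\lg\frac1{H_0}+2\lg\lg\delta)H_0n+o(n)$ bits on average. In this paper
we derive their theorem from one bound on the width of a level and one
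geometric sum. The argument also gives more. For the same data structure the
expected size is at most $4H_0n+o(n)$ bits, so both logarithmic terms can be
dropped.
\end{abstract}

\section{Introduction}

A compressed data structure should answer queries directly on its compressed
form, and it should come with a guarantee that its size is close to the
entropy of the data. For trees, the first requirement has a very simple
solution: store each repeated subtree once. The result is a directed acyclic
graph (DAG) that is traversed exactly like the tree. The size guarantee takes
more work.

\subsection{Trie-folding}

R\'etv\'ari \emph{et al.}~\cite{RTKMH} apply this idea to the forwarding
tables of IP routers. Their \emph{trie-folding} algorithm leaves the top of
the prefix tree intact, to keep updates fast, and merges identical sub-tries
from a certain level downwards. Their main theorem bounds the expected size
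of the resulting \emph{prefix DAG} in terms of the entropy of the labels.

The proof in~\cite{RTKMH} uses three bounds on the width of a level, one of
which requires a lemma on the coupon collector's problem. A second lemma
estimates the three levels at which these bounds cross. Two cases are
distinguished by the order of the crossings, and in the main case the
``head'', ``body'' and ``tail'' of the DAG are summed separately. The
logarithmic terms in the result count the levels of the body.

\subsection{Our Contributions}

We give a proof with no body, no coupon collector lemma and no crossing
levels to estimate. Raising the union bound to a power slightly below $1$
yields a sum that factors over the symbols of the string. This shows that a
level is negligible as soon as the entropy of its sub-tries falls slightly
below $\log_2 n$. The other levels form a geometric series.

The proof is self-contained, and it replaces the coefficient
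$6+2\lg\frac1{H_0}+2\lg\lg\delta$ by $4$. The algorithm and its parameter are
unchanged, so the lookup and update guarantees of~\cite{RTKMH} are unaffected.

\subsection{Structure of the Paper}

Section~\ref{sec:model} sets up the model and states the theorem
of~\cite{RTKMH}. Section~\ref{sec:proof} contains the whole proof.
Section~\ref{sec:related} discusses earlier work and Section~\ref{sec:conc}
concludes. The Appendix treats an extension to arbitrary strings and large
alphabets, on which the main proof does not depend.

\section{Prefix DAGs and Space Bounds}\label{sec:model}

We write $\log$ for $\log_2$ and, as in~\cite{RTKMH}, $\lg x$ for
$\lceil\log x\rceil$. Let $S$ be a string of length $n=2^W$ over an alphabet
$\Sigma$ of size $\delta$, where $2\le\delta<n$. Unless stated otherwise, we
use the model of~\cite{RTKMH}: $\delta=O(\polylog n)$, and the symbols of $S$
are drawn independently from a distribution $(p_s)$ with entropy
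\[
  H_0=\sum_s p_s\log\frac1{p_s}\le\log\delta .
\]
The distribution may depend on $n$. Symbols of probability zero are omitted
from all sums, and $P(w)=\prod_i p_{w_i}$ is the probability of a word $w$.

\subsection{Construction and Memory Model}

Write $S$ on the leaves of a complete binary trie of depth $W$, with the root
at level $0$. The nodes of level $j$ cut $S$ into $2^j$ \emph{blocks} of
length $\ell_j=n/2^j$. The \emph{leaf-push barrier} is the level
\begin{equation}\label{eq:barrier}
  \lambda=\Big\lfloor\frac1{\ln2}\,\mathcal W(nH_0\ln2)\Big\rfloor ,
\end{equation}
where $\mathcal W$ is the Lambert function, the inverse of $x\mapsto xe^x$ on
$[0,\infty)$. In other words, $\lambda$ is the largest integer with
$\lambda2^\lambda\le nH_0$. Hence $\lambda<W$ and
\begin{equation}\label{eq:lambda}
  j\le\lambda\quad\Longleftrightarrow\quad j\le H_0\ell_j .
\end{equation}

The prefix DAG $D(S)$ keeps the levels $j<\lambda$ as they are and merges
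identical sub-tries in the rest of the trie. In particular, two nodes of a
level $j>\lambda$ are merged if their blocks are equal. Put
\[
  v_j=\begin{cases}
    2^j & \text{if } j\le\lambda,\\
    \text{the number of distinct blocks of level } j & \text{if } j>\lambda.
  \end{cases}
\]
Then $D(S)$ has at most $V=\sum_{j<W}v_j$ interior nodes. (The algorithm
of~\cite{RTKMH} also merges nodes of level $\lambda$ and contracts constant
sub-tries to leaves. This can only remove nodes.)

A node above the barrier stores one pointer and a label of $\lg\delta$ bits.
Any other interior node stores two pointers, and the leaves take
$\delta\lg\delta$ bits in total. There are fewer than $2n$ nodes, so pointers
of $W+1$ bits suffice. The size $|D(S)|$ in bits therefore satisfies
\begin{equation}\label{eq:size}
  |D(S)|\le(2W+2+\lg\delta)\,V+\delta\lg\delta .
\end{equation}

\subsection{The Entropy Bound}

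The result to be proved is the following.

\begin{theorem}[{\cite[Theorem~2]{RTKMH}}]\label{thm:old}
With the barrier~\eqref{eq:barrier} and $H_0>0$,
\[
  \E|D(S)|\le\Big(6+2\lg\frac1{H_0}+2\lg\lg\delta\Big)H_0n+o(n).
\]
\end{theorem}

Since $\lg\frac1{H_0}+\lg\lg\delta\ge\log\frac{\log\delta}{H_0}\ge0$, the
coefficient of $H_0n$ is always at least $6$. Theorem~\ref{thm:old} is thus an
immediate consequence of Theorem~\ref{thm:main} below.

\section{Attaining the Entropy Bound}\label{sec:proof}

\subsection{Memory Size Bound}

\begin{theorem}\label{thm:main}
With the barrier~\eqref{eq:barrier}, and uniformly over all distributions
$(p_s)$,
\[
  \E|D(S)|\le4H_0n+O\Big(\frac{n\log^2\delta}{W^{1/3}}\Big)=4H_0n+o(n).
\]
\end{theorem}

\begin{proof}
Put $\varepsilon=W^{-1/3}$ and $R=H_0+3\varepsilon\log^2\delta$. Let $n$ be so
large that $\varepsilon\le\frac12$ and $\varepsilon\log\delta\le1$. We use one
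elementary estimate, which is verified after this proof.

\begin{lemma}\label{lem:power}
$\sum_sp_s^{1-\varepsilon}\le2^{\varepsilon R}$.
\end{lemma}

We claim that every level $j$ satisfies
\begin{equation}\label{eq:width}
  \E v_j\le2^{(1-\varepsilon)j+\varepsilon R\ell_j}.
\end{equation}
For $j\le\lambda$ this holds because $j\le R\ell_j$ by~\eqref{eq:lambda}. For
$j>\lambda$, a word $w$ of length $\ell_j$ occurs among the $2^j$ blocks with
probability at most $\min\{1,2^jP(w)\}\le(2^jP(w))^{1-\varepsilon}$. Summing
over $w$,
\[
  \E v_j\le2^{(1-\varepsilon)j}\sum_wP(w)^{1-\varepsilon}
  =2^{(1-\varepsilon)j}\Big(\sum_sp_s^{1-\varepsilon}\Big)^{\ell_j},
\]
and Lemma~\ref{lem:power} gives~\eqref{eq:width}.

If $R\ell_j\le(1-\varepsilon)W$, the exponent in~\eqref{eq:width} is at most
$(1-\varepsilon)W+\varepsilon(1-\varepsilon)W=(1-\varepsilon^2)W$. Every other
level has $v_j\le2^j<Rn/((1-\varepsilon)W)$, and distinct powers of two sum to
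less than twice the largest. Therefore
\begin{equation}\label{eq:nodes}
  \E V\le\frac{2Rn}{(1-\varepsilon)W}+Wn^{1-\varepsilon^2}.
\end{equation}

Substitute this into~\eqref{eq:size}. As
$2W+2+\lg\delta=2W(1+O(\varepsilon))$ and $n^{-\varepsilon^2}=2^{-W^{1/3}}$,
we obtain $\E|D(S)|\le4Rn(1+O(\varepsilon))+O(\varepsilon n)$. By the
definition of $R$ and $H_0\le\log\delta$, this is
$4H_0n+O(\varepsilon n\log^2\delta)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:power}]
Let $a=1/\log\delta$, so that $\varepsilon\le a\le1$. Comparing power series
term by term gives
$e^{\varepsilon y}\le1+\varepsilon y+(\varepsilon/a)^2e^{ay}$ for $y\ge0$. Set
$y=\ln(1/p_s)$ and average with weights $p_s$. By concavity
$\sum_sp_s(1/p_s)^a\le\delta^a=2<3\ln2$, and so
\[
  \sum_sp_s^{1-\varepsilon}
  \le1+\varepsilon H_0\ln2+2\varepsilon^2\log^2\delta
  \le1+\varepsilon R\ln2\le2^{\varepsilon R}. \qedhere
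\]
\end{proof}

This completes the proof of Theorems~\ref{thm:old} and~\ref{thm:main}.

The lemma is needed only to obtain an explicit error term that is uniform in
the distribution. For a fixed distribution one can fix $\varepsilon$ and
simply define $R=\frac1\varepsilon\log\sum_sp_s^{1-\varepsilon}$, the R\'enyi
entropy of order $1-\varepsilon$. Then~\eqref{eq:nodes} gives
$\limsup\E|D(S)|/n\le4R/(1-\varepsilon)$, and $R$ decreases to $H_0$ as
$\varepsilon\to0$.

\subsection{Arbitrary Strings}

The same proof yields the other space bound of R\'etv\'ari \emph{et al.}
\cite[Theorem~1]{RTKMH}. Replace $H_0$ by $\log\delta$
in~\eqref{eq:barrier} and take $R=\log\delta$. For every string we then have
$v_j\le\min\{2^j,2^{R\ell_j}\}$, which implies~\eqref{eq:width} without the
expectation. It follows that $|D(S)|\le4n\log\delta+o(n)$.

One may also wish to read Theorem~\ref{thm:old} with $H_0$ as the empirical
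entropy of a given string, or with an alphabet larger than the model allows.
It remains true in both cases.

\begin{proposition}\label{prop:any}
Let $2\le\delta\le\sqrt n$ and $H_0>0$. Let $S$ be any random string in which
each symbol $s$ occurs $p_sn$ times in expectation, for instance a fixed
string with symbol frequencies $p_s$. With the barrier~\eqref{eq:barrier},
\[
  \E|D(S)|\le\Big(6+2\log\frac{\log\delta}{H_0}\Big)H_0n+o(n).
\]
\end{proposition}

The Appendix proves this by a short count.

\section{Related Works}\label{sec:related}

The closest work is~\cite{RTKMH}, to which the data structure, the barrier,
the memory model and Theorem~\ref{thm:old} are due. Our comparisons refer to
the revised report of 2014. The coupon collector lemma and the division into
head, body and tail already appear in a note of Tapolcai, R\'etv\'ari and
K\H{o}r\"osi~\cite{TRK}, whose bound contains the same logarithmic terms. We
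know of no earlier analysis of prefix DAGs that removes them.

Counting all the large subtrees, but only the distinct small ones, is the
standard \emph{cut-point argument}; see Devroye~\cite{Dev} and the account by
Seelbach Benkner, Lohrey and Wagner~\cite{SLW}. For a binary alphabet a folded
trie is essentially a binary decision diagram. Liaw and Lin~\cite{LL} bounded
the size of such diagrams by $(2+o(1))n/W$ nodes, and~\eqref{eq:nodes} is an
entropy version of their bound. Kieffer, Flajolet and Yang~\cite{KFY} used
that bound to construct a universal code. Their code compresses the diagram
further, whereas a prefix DAG keeps plain pointers.

The analytic tools are classical as well. The use of $\min\{1,x\}\le x^\rho$
in a union bound is Gallager's~\cite{Gal}. Lemma~\ref{lem:power} is a
continuity estimate for R\'enyi's entropy~\cite{Ren}. Tomamichel, Colbeck and
Renner~\cite[Lemma~8]{TCR} prove an estimate of the same form for orders above
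$1$, also by expanding the exponential. Our contribution is the observation
that Gallager's inequality moves the cut point almost up to the leaf-push
barrier, so that no intermediate levels are left to analyze.

\section{Conclusions}\label{sec:conc}

The entropy bound for trie-folding follows from the single
inequality~\eqref{eq:width}, which holds on both sides of the barrier. For
every fixed distribution of positive entropy, however biased, the expected
size of the prefix DAG is asymptotically at most four times the entropy of the
string. Like the original theorem, this is an asymptotic statement, and its
error term is too large to predict the size of a table at $W=32$. We also do
not claim that $4$ is optimal, since~\eqref{eq:size} charges two pointers to
the nodes above the barrier, which need only one.

\section*{Appendix}

Without independence the sum behind~\eqref{eq:width} no longer factors. Here
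we therefore keep the three ranges of levels used in~\cite{RTKMH,TRK}, and
replace the coupon collector lemma by the standard count of probable words.

\begin{proof}[Proof of Proposition~\ref{prop:any}]
Let $n$ be large, and put
\[
  t=W-3\log W,\qquad M=\frac{H_0n}{t},\qquad
  L=\log\frac{\log\delta}{H_0}\ge0 .
\]
The quantity $I(w)=\log(1/P(w))$ is nonnegative and additive under
concatenation, and $\E I(S)=H_0n$. At most $2^t$ words of a given length have
$I(w)\le t$, because each has $P(w)\ge2^{-t}$. At most $I(S)/t$ blocks of a
given level have $I(w)>t$, because the blocks are disjoint. Hence
$\E v_j\le2^t+M$ for all $j>\lambda$.

If $\ell_j\le t/\log\delta$, then even $v_j\le\delta^{\ell_j}\le2^t$.
By~\eqref{eq:lambda}, the other levels $j>\lambda$ have
$t/\log\delta<\ell_j<W/H_0$. The $\ell_j$ are distinct powers of two, so there
are at most $1+L+\log(W/t)$ such levels.

The levels $j\le\lambda$ hold at most $3\cdot2^\lambda$ pointers and
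$2^\lambda$ labels, and a label takes $\lg\delta\le(W+1)/2$ bits. Moreover
$2^\lambda\le2^t+M$, since $\lambda>t$ implies $2^\lambda\le H_0n/\lambda\le M$.
Adding up,
\begin{align*}
  \E|D(S)|
  &\le(W+1)\Big(\frac72+2\Big(1+L+\log\frac Wt\Big)\Big)M
      +O(W^22^t)+\delta\lg\delta\\
  &=\Big(\frac{11}2+2L\Big)H_0n
      +O\Big(\frac{\log W}{W}(1+L)H_0n\Big)+o(n).
\end{align*}
Finally $LH_0\le H_0\log W+1$, because $\log\delta\le W$ and
$H_0\log(1/H_0)\le1$. So the middle term is at most $\frac12H_0n+o(n)$ for
large $n$, which gives the claim.
\end{proof}

\end{document}
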